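\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem*{Main}{Theorem 1}
\newtheorem*{Short}{Lemma 2.1}
\newtheorem*{Hilbert}{Theorem 4.1 (classical; see \cite[Section 2.2]{DK})}
\newtheorem*{Upper}{Proposition 5.1 (the upper bound)}
\newtheorem*{Lower}{Proposition 5.2 (the lower bound)}
\newtheorem*{Curve}{Lemma 5.3}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ealg}{\mathrm{e}_{\mathrm{alg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A Short Computation of the Algebraic Entropy of Mapping Classes
on Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadari proved that the algebraic entropy of a mapping class acting on a
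character variety of a surface with free fundamental group equals its
spectral radius. We give a short proof that compares degrees directly with
word lengths. It treats all the groups in his theorem together, and uses only
Hilbert's theorem on invariants, cancellation of words, and products of rank
one $2\times2$ matrices.
\end{abstract}

\section{Introduction}

Let $S$ be a compact oriented surface whose fundamental group $\pi$ is free of
rank $r\geq1$, and let $G$ be a reductive algebraic group. A mapping class
$f\in\Mod(S)$ determines an automorphism of $\pi$ up to conjugation, and hence
an automorphism of the \textit{character variety} $\X=\Hom(\pi,G)/\!/G$.

Two growth rates are attached to $f$. The \textit{spectral radius} $\rho(f)$
measures how quickly the iterates of $f$ lengthen conjugacy classes in $\pi$.
The \textit{algebraic entropy} $\ealg(f)$ measures how quickly their degrees
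grow as polynomial maps of $\X$. The second notion is due to Bellon and
Viallet \cite{BV} for affine space, and to Hadari \cite{Had} for affine
varieties. We give a new proof of the main theorem of \cite{Had}.

\begin{Main}
Let $K=\R$ or $\C$, and let $G$ be one of
\[
SL_N(K),\ GL_N(K),\ U_N\ \ (N\geq2),\qquad
O_N(\R),\ SO_N(\R)\ \ (N\geq3),\qquad SU_2,\qquad Sp_{2N}(\R).
\]
For every $f\in\Mod(S)$, the action of $f$ on $\X$ satisfies
\[
\ealg(f)=\rho(f).
\]
\end{Main}

The condition $N\geq2$ is implicit in \cite{Had}. It is necessary, because a
pseudo-Anosov class of the four-holed sphere acts trivially on homology, and
so on all representations into abelian groups.

Entropy calculations for the one-holed torus and the four-holed sphere were
made by Fried \cite{Fri}, Brown \cite{Bro}, and Cantat and Loray \cite{CL}.
For $SL_2$ in rank two, Kapovich \cite{Kap} recently found the exact degree of
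the trace polynomial of every word. The only earlier proof of the whole of
Theorem 1 that we know is Hadari's. Its upper bound uses the first fundamental
theorems for the classical groups. Its lower bound uses $p$-adic
representations, built separately for $SL_2$ and $SU_2$, their actions on
Bruhat--Tits trees, and an estimate for the doubly exponential growth of
orbits. None of these is needed here. We bound the degree of a single
automorphism from both sides, and iterate only in the last line of each bound.

Several ideas come from earlier work. From \cite{Had} we keep the use of
homogeneous invariants and the passage to a rank one subgroup of $G$. The
family of representations in Lemma 5.3 is essentially Hadari's $p$-adic
representation with the prime replaced by a variable; this change is what lets
us read off degrees directly. Recovering a word's length from leading terms of
traces goes back to Horowitz \cite{Hor}, and the link between poles of traces
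and length functions is due to Culler, Morgan and Shalen \cite{CS,MS}; see
also Manon \cite{Man}. Lemma 2.1 is an elementary case of the quantitative
form of Serre's lemma on trees \cite{Ser} given by Breuillard and Fujiwara
\cite[Proposition 4.4]{BF}. Both lemmas are proved in full below.

Sections 2 and 3 define the two growth rates. Section 4 fixes coordinates on
$\X$, and Section 5 proves the two inequalities that make up Theorem 1.

\section{The spectral radius of an automorphism}

Fix a basis $x_1,\dots,x_r$ of $\pi$, and let
$\A=\{x_1^{\pm1},\dots,x_r^{\pm1}\}$ be the set of letters. We write $|w|$ for
the reduced length of $w\in\pi$. The cyclically reduced length $\|w\|$ is the
least length of a conjugate of $w$.

\paragraph{Definition.} The \textit{spectral radius} of $f\in\Aut(\pi)$ is
\[
\rho(f)=\sup_{w\neq1}\ \limsup_{n\to\infty}\frac1n\log\|f^n(w)\|.
\]
It is unaffected by inner automorphisms. It is also independent of the
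generating set, since a change of generators alters lengths by a bounded
factor.

\medskip
Put
\[
\ell(f)=\max_{1\leq i,k\leq r}\|f(x_ix_k)\|\ \geq1 .
\]
This number bounds the lengths of all the words $f(a)$, $a\in\A$, after one
common conjugation.

\begin{Short}
After composing $f$ with a suitable inner automorphism, we have
$|f(a)|\leq\ell(f)+2$ for all $a\in\A$.
\end{Short}

\paragraph{Proof.} Choose the inner automorphism to minimize
$M=\max_i|f(x_i)|$. We may assume $M\geq3$. Call a word $f(x_i)$
\textit{long} if its length is at least $M-2$.

If a long word $u$ is cyclically reduced, then
$\ell(f)\geq\|u^2\|\geq M-2$, as required. Otherwise every long word has
reduced form $c\cdots c^{-1}$ for some letter $c$. This letter cannot be the
same for all long words. If it were, the conjugation $u\mapsto c^{-1}uc$ would
shorten the long words and leave the other $f(x_i)$ with length at most $M-1$,
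contradicting minimality. So two long words $u,v$ have different letters $c$.
Their concatenation is then cyclically reduced, and
$\ell(f)\geq\|uv\|\geq M-2$. \hfill$\Box$

\section{Degrees and algebraic entropy}

Let $Z$ be an affine variety and let $y=(y_1,\dots,y_p)$ generate its ring of
regular functions. Thus $y$ embeds $Z$ in affine space. For a regular function
$h$, let $\deg_y h$ be the least degree of a polynomial $P$ with $h=P(y)$,
where all constants have degree $0$.

\paragraph{Definition.} The \textit{degree} and the \textit{algebraic entropy}
of a morphism $f\colon Z\to Z$ are
\[
\deg_y f=\max_i\deg_y(y_i\circ f),\qquad
\ealg(f)=\limsup_{n\to\infty}\frac1n\log\deg_y(f^n).
\]
Equivalently, as in \cite{Had}, $\deg_yf$ is the least degree of a polynomial
self-map of affine space that extends $f$.

\medskip
Substituting polynomials into a polynomial gives
\begin{equation}\label{sub}
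\deg_y(h\circ f)\leq\deg_y h\cdot\deg_y f .
\end{equation}
If $z$ is another system of generators, substitution also shows that the
degrees $\deg_yh$ and $\deg_zh$ agree up to a factor independent of $h$. By
\eqref{sub}, the degrees $\deg_yf$ and $\deg_zf$ then agree up to a factor
independent of $f$. Hence $\ealg(f)$ does not depend on $y$.

Entropy is also unchanged by extending scalars from $\R$ to $\C$. Indeed, if
$h$ and the $y_i$ are real and $h=P(y)$, we may replace the coefficients of
$P$ by their real parts.

\section{The action on character varieties}

\paragraph{The groups.} The character variety is the affine variety whose
regular functions are the conjugation invariant regular functions on
$\Rep=\Hom(\pi,G)\cong G^r$. An automorphism $f$ acts by
$\phi\mapsto\phi\circ f$, and inner automorphisms act trivially on $\X$.

Each real group in Theorem 1 is Zariski dense in its complexification, so
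complexifying $G$ complexifies the ring of invariants. By Section 3 the
entropy stays the same. We may therefore take $G\subset GL_d(\C)$ to be one of
$SL_d(\C)$, $GL_d(\C)$, $Sp_d(\C)$ with $d\geq2$, or $O_d(\C)$, $SO_d(\C)$
with $d\geq3$. These groups are reductive. The only other property we use is
the following.
\begin{itemize}
\item[$(*)$] There are an algebraic homomorphism $j\colon SL_2(\C)\to G$ and a
nonconstant polynomial $q$ such that $\tr j(g)=q(\tr g)$ for all $g$.
\end{itemize}
For $SL_d$, $GL_d$ and $Sp_d$, embed $SL_2=Sp_2$ as a block, so that
$q(s)=s+d-2$. For $O_d$ and $SO_d$, use the adjoint representation
$SL_2\to SO_3$ as a block, so that $q(s)=s^2+d-4$.

\paragraph{Coordinates.} Let $V$ be the vector space of tuples
$(X_a)_{a\in\A}$ of complex $d\times d$ matrices, on which $G$ acts by
simultaneous conjugation. The map $\phi\mapsto(\phi(a))_{a\in\A}$ identifies
$\Rep$ with a closed $G$-stable subvariety of $V$. It is cut out by the
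equations of $G$ together with $X_aX_{a^{-1}}=I$. For a reduced word
$w=a_1\cdots a_m$ put
\[
X_w=X_{a_1}\cdots X_{a_m}.
\]
This is a $G$-equivariant polynomial function of degree $|w|$ on $V$, and its
value at $\phi\in\Rep$ is $\phi(w)$.

We quote one result, the same one that shows that $\X$ is an affine variety.

\begin{Hilbert}
Let a complex reductive group $G$ act linearly on a finite dimensional space
$V$. Then the algebra $\C[V]^G$ is generated by finitely many homogeneous
polynomials of positive degree. For every closed $G$-stable subvariety
$\Rep\subset V$, the restriction map $\C[V]^G\to\C[\Rep]^G$ is onto.
\end{Hilbert}

Fix such generators $Y_1,\dots,Y_p$, and let $D$ be their largest degree.
Their restrictions $y_1,\dots,y_p$ to $\Rep$ generate $\C[\X]$, and we use
them as coordinates. For every $H\in\C[V]^G$,
\begin{equation}\label{graded}
\deg_y(H|_{\Rep})\leq\deg H .
\end{equation}
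To see this, write $H$ as a linear combination of monomials in the $Y_i$.
Each monomial is homogeneous on $V$, so those of degree greater than $\deg H$
on $V$ cancel. Each remaining monomial has at most $\deg H$ factors.

\section{Proof of Theorem 1}

\subsection{The upper bound}

\begin{Upper}
Every $f\in\Aut(\pi)$ satisfies $\deg_yf\leq3D\,\ell(f)$. Consequently
$\ealg(f)\leq\rho(f)$.
\end{Upper}

\paragraph{Proof.} Inner automorphisms change neither $\deg_yf$ nor $\ell(f)$.
By Lemma 2.1 we may thus assume that $|f(a)|\leq3\ell(f)$ for all $a\in\A$.
The function $y_i\circ f$ is the restriction to $\Rep$ of
\[
Y_i\bigl((X_{f(a)})_{a\in\A}\bigr),
\]
which is an invariant polynomial on $V$ of degree at most $3D\,\ell(f)$. Now
\eqref{graded} gives the first claim. Applying it to $f^n$, we get
\[
\ealg(f)\leq\max_{i,k}\ \limsup_{n\to\infty}\frac1n\log\|f^n(x_ix_k)\|
\leq\rho(f). \tag*{$\Box$}
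\]

\subsection{The lower bound}

\begin{Lower}
There is a constant $C$ such that $\|f(w)\|\leq C\,\|w\|\deg_yf$ for all
$f\in\Aut(\pi)$ and all $w\neq1$. Consequently $\rho(f)\leq\ealg(f)$.
\end{Lower}

We will restrict trace functions to a curve in $\X$ along which they detect
word length. For a Laurent polynomial in $t$, let $\deg_t$ denote the largest
exponent that occurs.

\begin{Curve}
There are representations $\sigma_t\colon\pi\to SL_2(\C)$, $t\in\C^*$, whose
matrix entries are Laurent polynomials in $t$, such that
$\deg_t\tr\sigma_t(w)=\|w\|$ for all $w\neq1$.
\end{Curve}

\paragraph{Proof.} Choose $2r$ distinct lines $L_a\subset\C^2$ through the
origin, one for each $a\in\A$. Let $P_a$ be the projection onto $L_a$ with
kernel $L_{a^{-1}}$, and set
\[
\sigma_t(a)=tP_a+t^{-1}P_{a^{-1}} .
\]
This matrix acts by $t$ on $L_a$ and by $t^{-1}$ on $L_{a^{-1}}$. So it has
determinant $1$ and inverse $\sigma_t(a^{-1})$, and $\sigma_t$ defines a
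representation.

We may assume that $w=a_1\cdots a_m$ is cyclically reduced. No exponent in
$\tr\sigma_t(w)$ exceeds $m$, and the coefficient of $t^m$ is the trace of
$P=P_{a_1}\cdots P_{a_m}$. Whenever $b\neq a^{-1}$, the projection $P_a$ maps
$L_b$ isomorphically onto $L_a$. Hence the factors of $P$, read from the
right, give isomorphisms
\[
L_{a_1}\to L_{a_m}\to L_{a_{m-1}}\to\cdots\to L_{a_1}.
\]
Thus $P$ has image $L_{a_1}$ and acts on this line by a nonzero scalar. That
scalar is its trace. \hfill$\Box$

\paragraph{Proof of Proposition 5.2.} Take $j$ and $q$ as in $(*)$, and put
$\phi_t=j\circ\sigma_t\in\Rep$. Each $y_i(\phi_t)$ is a Laurent polynomial in
$t$. Let $C\geq1$ be an upper bound for all the exponents that occur in them.
Then
\begin{equation}\label{curve}
\deg_t h(\phi_t)\leq C\deg_yh\qquad\text{for all } h\in\C[\X].
\end{equation}

Let $\tr_w\in\C[\X]$ be the function $\phi\mapsto\tr\phi(w)$. It is the
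restriction of $\tr X_{w'}$, where $w'$ is a cyclically reduced conjugate of
$w$. So $\deg_y\tr_w\leq\|w\|$ by \eqref{graded}. On the other hand,
\[
(\tr_w\circ f)(\phi_t)=\tr\phi_t(f(w))=q\bigl(\tr\sigma_t(f(w))\bigr).
\]
By Lemma 5.3, the degree of this Laurent polynomial is $\deg q\cdot\|f(w)\|$,
and $\deg q\geq1$. Therefore, by \eqref{curve} and \eqref{sub},
\[
\|f(w)\|\leq C\deg_y(\tr_w\circ f)\leq C\,\|w\|\deg_yf .
\]
Applying this to $f^n$ gives
$\limsup_n\frac1n\log\|f^n(w)\|\leq\ealg(f)$ for every $w\neq1$. Hence
$\rho(f)\leq\ealg(f)$. \hfill$\Box$

\paragraph{Proof of Theorem 1.} Complexify $G$ as in Section 4, represent the
mapping class by an automorphism of $\pi$, and combine Propositions 5.1 and
5.2. \hfill$\Box$

\paragraph{Remark.} The proof gives more than the equality of growth rates.
For every automorphism $f$ of $\pi$, whether or not it comes from a mapping
class,
\[
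\frac{1}{2C}\,\ell(f)\leq\deg_yf\leq3D\,\ell(f),
\]
with constants independent of $f$.

It also applies to every complex reductive group $G\subset GL_d(\C)$ with
nonabelian identity component, because all such groups satisfy $(*)$. Indeed,
a root of $G$ gives a homomorphism $j\colon SL_2(\C)\to G$ with finite kernel.
The trace of $j(\mathrm{diag}(s,s^{-1}))$ is a sum of $d$ powers of $s$ whose
exponents are not all zero, and it is invariant under $s\mapsto s^{-1}$. So it
equals $q(s+s^{-1})$ for a nonconstant polynomial $q$. The identity
$\tr j(g)=q(\tr g)$ follows by density of diagonalizable matrices.

\end{document}
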